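\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bC}{\mathbf C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\sL}{\mathsf L}
\newcommand{\sT}{\mathsf T}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Se}{S^1_{\epsilon}}
\newcommand{\Ban}{\mathsf{Ban}_R}
\newcommand{\IB}{\mathsf{Ind}(\mathsf{Ban}_R)}
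\newcommand{\CB}{\mathsf{CBorn}_R}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\DAlg}{\mathsf{DAlg}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\Aff}{\mathbf{Aff}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\Tf}{\mathbb T^{\vee}_{\fil}}
\newcommand{\Dp}{\mathbb D^{\vee}_{+}}
\newcommand{\uMap}{\underline{\mathsf{Map}}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[A short proof of the analytic HKR Theorem]{A Short Proof of the Analytic Hochschild-Kostant-Rosenberg Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
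Kelly, Kremnizer and Mukherjee proved a Hochschild-Kostant-Rosenberg Theorem for derived bornological algebras over a Banach ring, together with a geometric form of it: the loop stack of a scheme relative to a rational derived algebraic context is its shifted tangent stack. We give short proofs of both. For the first, the analytic input is reduced to two lemmas on weighted $\ell^1$-modules. For the second, we write both sides as stacks of maps out of connected prestacks. Such stacks commute with restriction along arbitrary monomorphisms, so the theorem follows from its affine case with no obstruction theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hochschild, Kostant and Rosenberg \cite{HKR} identified the Hochschild homology of a smooth commutative algebra with its differential forms. Their theorem now has two refinements. Over $\Z$, the Hochschild algebra carries a filtration whose associated graded is the derived de Rham algebra, and the circle action induces the de Rham differential. This is due to Raksit \cite{Rak} and, in geometric language, to Moulinos-Robalo-To\"en \cite{MRT}, following work of To\"en-Vezzosi \cite{TV} in characteristic zero. Over $\Q$, Ben-Zvi and Nadler \cite[Proposition 1.1]{BZN} showed that the loop space $\cL X$ of a quasi-compact derived scheme with affine diagonal is its shifted tangent bundle $\sT X[-1]$.

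Kelly, Kremnizer and Mukherjee \cite{KKM} carried both refinements over to analytic geometry. For the first, they use model structures on exact categories to show that complexes of bornological modules form a \textit{derived algebraic context}, to which Raksit's theorem applies. This theory is developed further in \cite{BKK,BHK}. For the second, they work with schemes relative to an arbitrary rational context. They obtain the affine case by splitting the filtered circle. They then globalise it by developing cotangent complexes and obstruction theories for geometric stacks, constructing atlases for both sides, and inducting on the geometric level.

Our main point is that none of these geometric steps is needed. There are maps of pointed prestacks
\[S^1\longrightarrow B\Ga\longleftarrow\Se,\]
where maps out of $S^1$ are loops and maps out of $\Se$ are shifted tangent vectors. The three prestacks have the same functions, so they have the same maps to an affine. They are also \textit{connected}, so a map from one of them factors through a subobject as soon as its base point does. Hence they have the same maps to anything covered by affine subobjects. No underlying topological space is used, and neither is any finiteness or separation hypothesis.

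Several ingredients are borrowed. The affinisation $S^1\to B\Ga$ comes from To\"en \cite{To} and Ben-Zvi-Nadler, who combine it with the Zariski locality of loops \cite[Lemma 4.2]{BZN}. Theirs is the argument closest to ours. The description of $\sT X[-1]$ by maps out of a suspended infinitesimal point appears in Fu-Porta-Scherotzke-Sibilla \cite[Section 3]{FPSS}, who treat Deligne-Mumford stacks. What we add is the use of connectedness for all three prestacks in place of deformation theory, and a Kan extension argument for schemes which are only defined on a restricted class of affines.

We now describe the contents. In Sections \ref{sec:born} and \ref{sec:DAC} we construct the bornological context directly from weighted $\ell^1$-modules. These are the projectives used in \cite[Section 3]{BK}. The idea of generating a context from an additive category is treated in general in \cite[Section 2.1]{BHK}, and the derived equivalence of bornological and ind-Banach modules is also known \cite[Proposition 3.16]{BaK}.

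Section \ref{sec:HKR} proves the algebraic HKR Theorem in any context. The argument there is Raksit's, arranged around one base change lemma, and we claim no novelty for it. We quote from \cite{Rak} only the foundations needed to state the result, namely derived algebras and the filtered circle. We obtain \cite[Theorem 1.1]{KKM}:

\begin{theorem}\label{thm:A}
Let $R$ be a Banach ring, and let $\cE$ be $\IB$ or $\CB$. Then $\Ch(\cE)$ is a derived algebraic context. For each map $A\to B$ of derived commutative algebras in it, there is a natural equivalence
\[\gr\HH_\fil(B/A)\simeq\sL\Omega^{+\bullet}_{B/A}\]
of $h_+$-differential graded derived commutative $A$-algebras.
\end{theorem}

Sections \ref{sec:geometry} and \ref{sec:geomHKR} do not depend on Theorem \ref{thm:A}. They prove the geometric statement, \cite[Theorems 1.2, 9.1 and 9.4]{KKM}:

\begin{theorem}\label{thm:B}
Let $\cX$ be a scheme in a rational weak relative DAG context. There is an equivalence $\cL\cX\simeq\sT\cX[-1]$ over $\cX$, natural in $\cX$.
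\end{theorem}

One convention has to be made explicit. In \cite{KKM} the two sides are defined for prestacks on all affines, whereas schemes are stacks on a subcategory $\bA$ of affines. We prove the theorem both for schemes given on all affines, with arbitrary affine charts, and for schemes given only on $\bA$, with charts in $\bA$ (Definition \ref{def:scheme}). Section \ref{sec:remarks} shows that naturality can fail if neither is assumed.

\section{Preliminaries on bornological modules}\label{sec:born}

Fix a Banach ring $R$. Let $\Ban$ be the category of Banach $R$-modules in a fixed universe and bounded maps, with the completed projective tensor product $\hot$. Its ind-completion $\IB$ is formed in a larger universe. The category $\CB\subset\IB$ of \textit{complete bornological modules} consists of the inductive systems which can be presented with injective transition maps. Let $\cE$ denote either category.

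A map in $\cE$ is a \textit{strict epimorphism} if it is the cokernel of its kernel. A complex $X$ is \textit{acyclic} if each $X_{n+1}\to\ker(d_n)$ is a strict epimorphism, and a \textit{quasi-isomorphism} is a map with acyclic cone. Inverting the quasi-isomorphisms of unbounded complexes gives the $\infty$-category $\Ch(\cE)$.

\begin{definition}
A \textit{weighted set} is a set $X$ with a function $w\colon X\to\mathbb R_{>0}$. We write $\ell^1(X)$ for the completion of $\bigoplus_{x\in X}Re_x$ in the norm $\|\sum r_xe_x\|=\sum|r_x|w(x)$. When working with non-Archimedean modules, replace the last sum by a maximum. These modules span a full subcategory $\cP\subset\Ban$.
\end{definition}

A bounded map $\ell^1(X)\to M$ is the same as a family $(m_x)$ in $M$ with $\|m_x\|/w(x)$ bounded. Let $\Mod_\cP$ be the abelian category of additive functors $\cP^{\mathrm{op}}\to\mathsf{Ab}$, and put
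\[h\colon\IB\to\Mod_\cP,\qquad hX=\Hom(-,X).\]
This functor preserves kernels and filtered colimits.

\begin{lemma}\label{lem:sym}
The category $\cP$ contains $R$ and is closed under $\oplus$ and $\hot$. For $P\in\cP$, the coinvariants $h(P^{\hot n})_{\Sigma_n}$, formed in $\Mod_\cP$, are represented by an object of $\cP$.
\end{lemma}

\begin{proof}
By the universal properties, $R=\ell^1(*)$, $\ell^1(X)\oplus\ell^1(X')=\ell^1(X\sqcup X')$, and $\ell^1(X)\hot\ell^1(X')=\ell^1(X\times X')$ with the product weight.

Let $P=\ell^1(X)$ and $Y=X^n$. The action of $\Sigma_n$ on $Y$ preserves weights, so there are bounded maps
\[\ell^1(\Sigma_n\times Y)\xrightarrow{\ d\ }\ell^1(Y)\xrightarrow{\ q\ }\ell^1(Y/\Sigma_n),\qquad de_{(g,y)}=e_{gy}-e_y,\quad qe_y=e_{[y]}.\]
The coinvariants in question are the cokernel of $hd$. Choose a representative $\bar y$ of each orbit $[y]$, and write $y=g_y\bar y$. The maps $se_{[y]}=e_{\bar y}$ and $te_y=e_{(g_y,\bar y)}$ are bounded, and
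\[qd=0,\qquad qs=1,\qquad dt=1-sq.\]
These identities exhibit $q$ as the cokernel of $d$, and $h$ preserves them.
\end{proof}

\begin{lemma}\label{lem:exact}
The functor $h$ is fully faithful. A map $f$ in $\cE$ is a strict epimorphism if and only if $hf$ is an epimorphism.
\end{lemma}

\begin{proof}
Suppose that a map $M\to N$ in $\Ban$ has a set-theoretic section $\sigma$ with $\|\sigma(n)\|\le C\|n\|$. Then it is the cokernel of its kernel, and $h$ takes it to an epimorphism. This applies to quotients by closed submodules. It also applies to $\ell^1(M\smallsetminus0)\to M$, where $w(m)=\|m\|$. So each Banach module $M$ has a presentation $P_1\to P_0\to M\to0$ with $P_i\in\cP$ which is a cokernel both in $\IB$ and in $\Mod_\cP$. The Yoneda lemma now gives $\Hom(M,Y)=\Hom(hM,hY)$. Taking filtered colimits in $M$ proves full faithfulness.

Fully faithful functors reflect cokernels, so if $hf$ is an epimorphism then $f$ is a strict one. Conversely, write $f\colon X\to Y$ as a filtered colimit of maps $f_i\colon X_i\to Y_i$ in $\Ban$ \cite[Section 6.1]{KS}. If $\cE=\CB$, take the transition maps of $(Y_i)$ to be injective. Then $I=\colim X_i/\ker f_i$ lies in $\cE$, the map $hX\to hI$ is an epimorphism, and $I\to Y$ is a monomorphism. If $f$ is a strict epimorphism, this monomorphism is invertible.
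\end{proof}

\section{Derived algebraic contexts}\label{sec:DAC}

\subsection{Contexts and their algebras}

\begin{definition}[{\cite[Definition 4.2.1]{Rak}}]
A \textit{derived algebraic context} is a stable presentably symmetric monoidal $\infty$-category $\bC$, with unit $k$, equipped with the following.
\begin{enumerate}
\item A right complete $t$-structure such that $\bC_{\le0}$ is closed under filtered colimits, and $\bC_{\ge0}$ contains $k$ and is closed under $\otimes$.
\item A small full subcategory $\bC^0\subset\bC^\heartsuit$ of compact projective generators of $\bC_{\ge0}$ which contains $k$ and is closed under finite sums, under $\otimes$, and under the symmetric powers of $\bC^\heartsuit$.
\end{enumerate}
It is \textit{rational} if its homotopy category is $\Q$-linear.
\end{definition}

The derived symmetric algebra monad $\LSym$ on $\bC$ defines the $\infty$-category $\DAlg(\bC)$ of \textit{derived commutative algebras}, which we just call algebras. They need not be connective. We use the following foundational facts from \cite[Section 4]{Rak}.

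\begin{enumerate}[label=\textup{(D\arabic*)}]
\item The $\infty$-category $\DAlg(\bC)$ is presentable, with coproduct $\otimes$. The forgetful functor to $\bC$ is conservative and preserves limits and sifted colimits. If $\bC$ is rational, then $\LSym=\Sym$.
\item A \textit{morphism of contexts} is a right $t$-exact symmetric monoidal functor preserving colimits and the chosen generators. It and its right adjoint lift to an adjunction on algebras. Graded and filtered objects of $\bC$ form contexts. The functors $\gr$ and $\colim$ on filtered objects are morphisms. So is insertion in weight $0$, which has right adjoint $X\mapsto X^0$.
\item A graded algebra with $C$ in weight $0$, $M$ in weight $-1$ and nothing else has as underlying algebra the split square-zero extension $C\oplus M$. Lifts of an $A$-algebra map $B\to C$ to $C\oplus M$ are classified by $B$-linear maps $\sL_{B/A}\to M$ from the cotangent complex. We write $\sL_B=\sL_{B/k}$.
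\end{enumerate}

\subsection{Main example: bornological modules}

\begin{proposition}\label{prop:context}
With the derived completed tensor product and $\bC^0=\cP$, the $\infty$-category $\Ch(\cE)$ is a derived algebraic context. It is the same for both choices of $\cE$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:exact}, complexes in $\cE$ form a full subcategory of complexes in $\Mod_\cP$, with the same quasi-isomorphisms. The small object argument gives each complex in $\Mod_\cP$ a functorial cellular resolution, whose terms are direct sums of objects of $\cP$. Such a sum is the filtered union of its finite partial sums, so it lies in $\CB$. The resolution functor is therefore inverse to $h$ up to natural quasi-isomorphism. Thus $\Ch(\cE)$ is the derived $\infty$-category of $\Mod_\cP$.

As for modules over any small additive category, the standard $t$-structure is right complete, homology commutes with filtered colimits, and the representables are compact projective generators of the connective part. The product $\hot$ on $\cP$ extends to a presentably symmetric monoidal structure which preserves connective objects \cite[Section 4.8.1]{HA}. It is computed by applying $\hot$ to cellular resolutions, so it is the derived completed tensor product. The remaining axioms are Lemma \ref{lem:sym}.
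\end{proof}

\section{Filtered Hochschild homology and the de Rham algebra}\label{sec:HKR}

\subsection{Free comodule algebras}

Let $A$ be an algebra in a context $\bC$. Let $D$ be a \textit{bialgebra}, meaning a coalgebra in $\DAlg(\bC)$, and assume that $D$ is dualisable in $\bC$. A \textit{$D$-comodule $A$-algebra} is a coalgebra for the comonad $-\otimes D$ on $A$-algebras. Below, $\Map_A$ denotes maps of $A$-algebras.

\begin{lemma}\label{lem:free}
Each $A$-algebra $B$ generates a free $D$-comodule $A$-algebra $\Phi_DB$.
\begin{enumerate}
\item Composition with $B\to\Phi_DB\to\Phi_DB\otimes D$ gives, for each $A$-algebra $C$, an equivalence $\Map_A(\Phi_DB,C)\simeq\Map_A(B,C\otimes D)$.
\item For a morphism of contexts $F$, the canonical map $\Phi_{FD}(FB)\to F(\Phi_DB)$ of $FD$-comodule $FA$-algebras is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
By (D1) and dualisability, the comonad is accessible and preserves limits. So its coalgebras form a presentable $\infty$-category, and the forgetful functor preserves limits and colimits. Let $\Phi_D$ be its left adjoint. Both sides of (1) are the space of comodule algebra maps from $\Phi_DB$ to the cofree object $C\otimes D$.

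For (2), let $G$ be right adjoint to $F$. As $D$ is dualisable, the projection map $GC\otimes D\to G(C\otimes FD)$ is an equivalence for each $FA$-algebra $C$. Using (1) twice,
\begin{align*}
\Map_{FA}(F\Phi_DB,C)&\simeq\Map_A(B,GC\otimes D)\\
&\simeq\Map_{FA}(FB,C\otimes FD)\simeq\Map_{FA}(\Phi_{FD}FB,C).
\end{align*}
The composite is restriction along the canonical map, because that map respects the coactions and the maps from $FB$.
\end{proof}

\subsection{The Hochschild-Kostant-Rosenberg Theorem}

Filtrations are decreasing, $(n)$ denotes a shift of weight, and algebras in $\bC$ are placed in weight $0$. The dual \textit{filtered circle} $\Tf$ is the base change to $\bC$ of the cochain bialgebra $\Z^{S^1}$ with its Postnikov filtration \cite[Section 6.1]{Rak}. It is a filtered bialgebra with underlying object $k\oplus k[-1](-1)$, so it is dualisable. Its colimit is $k^{S^1}$, and its associated graded is denoted $\Dp$.

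A coaction of $\Tf$ is called a \textit{filtered $S^1$-action}, and an algebra with a coaction of $\Dp$ is called \textit{$h_+$-differential graded}. A graded object is \textit{non-negative} if it vanishes in negative weights, and a filtered object is non-negative if its associated graded is.

\begin{definition}[{\cite[Sections 5.3 and 6.2]{Rak}}]\label{def:HH}
Let $B$ be an $A$-algebra. Then $\HH_\fil(B/A)$ is the initial non-negative filtered $A$-algebra $X$ with a filtered $S^1$-action and a map $B\to X^0$. Likewise $\sL\Omega^{+\bullet}_{B/A}$ is the initial non-negative $h_+$-differential graded $A$-algebra $X$ with a map $B\to X^0$.
\end{definition}

\begin{theorem}\label{thm:HKR}
In any derived algebraic context these objects exist, and there are natural equivalences
\begin{enumerate}
\item $\gr\HH_\fil(B/A)\simeq\sL\Omega^{+\bullet}_{B/A}$ of $h_+$-differential graded $A$-algebras;
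\item $\colim\HH_\fil(B/A)\simeq\HH(B/A)=B\otimes_{B\otimes_AB}B$ of $A$-algebras with $S^1$-action;
\item $\sL\Omega^{+\bullet}_{B/A}\simeq\LSym_B(\sL_{B/A}[1](1))$ of graded $B$-algebras, under which the first differential is the universal derivation.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C$ be a graded $A$-algebra. The weights of $\Dp$ give the algebra $(C\otimes\Dp)^0$ a grading in weights $0$ and $-1$. By (D3) it is the split square-zero extension $C^0\oplus C^1[-1]$. By Lemma \ref{lem:free}(1), a map $\Phi_{\Dp}B\to C$ is therefore a map $B\to C^0$ together with a $B$-linear map $\sL_{B/A}[1]\to C^1$. Hence
\[\Phi_{\Dp}B\simeq\LSym_B(\sL_{B/A}[1](1)).\]
The identity map corresponds to the coaction $B\to B\oplus\sL_{B/A}$ in weight $0$, which is thus the universal derivation. Next, Lemma \ref{lem:free}(2) gives
\[\gr\Phi_{\Tf}B\simeq\Phi_{\Dp}B,\qquad\colim\Phi_{\Tf}B\simeq\Phi_{k^{S^1}}B.\]
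It follows that $\Phi_{\Dp}B$ and $\Phi_{\Tf}B$ are non-negative, so they are the objects of Definition \ref{def:HH}. This proves (1) and (3). Finally, coalgebras for $C\mapsto C\otimes k^{S^1}=C^{S^1}$ are algebras with $S^1$-action, and the free one on $B$ is $\colim_{S^1}B=\HH(B/A)$.
\end{proof}

Proposition \ref{prop:context} and Theorem \ref{thm:HKR} together prove Theorem \ref{thm:A}.

\section{Geometry relative to a rational context}\label{sec:geometry}

From now on $\bC$ is any rational context, and $\Aff$ is the opposite of its $\infty$-category of connective algebras. A \textit{prestack} is a presheaf of spaces on $\Aff$, in a sufficiently large universe. Any algebra $B$ defines a prestack $\Spec B=\Map(B,-)$, which we call \textit{affine} when $B$ is connective. We write $\uMap$ for the internal hom.

\subsection{Connected prestacks}

A presheaf $K$ is \textit{connected} if all its values are connected spaces. If $K$ is pointed, evaluation at the base point gives a map $\uMap(K,\cX)\to\cX$.

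\begin{lemma}\label{lem:connected}
Let $K$ be a pointed connected presheaf on an $\infty$-category, and let $U\to\cX$ be a monomorphism of presheaves. Then
\[\uMap(K,U)\simeq\uMap(K,\cX)\times_\cX U.\]
\end{lemma}

\begin{proof}
Each value of $U$ is a union of components of the corresponding value of $\cX$. So a map to $\cX$ factors through $U$ in at most one way, and whether it does so can be checked on $\pi_0$. For any $S$, the base point $S\to K\times S$ is objectwise surjective on $\pi_0$. Hence a map $K\times S\to\cX$ factors through $U$ exactly when its restriction to $S$ does.
\end{proof}

\subsection{The loop stack and the shifted tangent stack}

Consider the pointed prestacks
\[S^1,\qquad\Se=\Sigma^2\Spec(k\oplus k[1]),\qquad B\Ga=\Spec\Sym(k[-1]).\]
The first is constant, and the second is an objectwise double suspension. Both are connected. So is the third: $B\Ga(A)=\Map_\bC(k,A[1])$ is connected, because $k$ is projective and $A$ is connective. Its loop group is $\Ga=\Spec\Sym(k)$, which explains the notation.

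\begin{definition}
We put $\cL\cX=\uMap(S^1,\cX)$ and $\sT\cX[-1]=\uMap(\Se,\cX)$.
\end{definition}

The fibre of $\sT\cX[-1](A)\to\cX(A)$ over a point $x$ is
\begin{equation}\label{eq:fibre}
\Omega^2\fib_x\bigl(\cX(A\oplus A[1])\to\cX(A)\bigr).
\end{equation}
If $\cX$ has a cotangent complex $\sL_{\cX,x}$ at $x$, this is $\Map(\sL_{\cX,x}[1],A)$. So $\sT\cX[-1]$ is the total space of the shifted tangent complex. In particular, by (D3),
\begin{equation}\label{eq:affine}
\sT(\Spec B)[-1]\simeq\Spec\Sym_B(\sL_B[1]).
\end{equation}

In \cite{KKM} the shifted tangent stack is defined instead by maps out of the spectrum of $k\times_{k\times k}k=k^{S^1}$. A transposition acts on $k[-1]^{\otimes n}$ by $-1$, so $\Sym^n(k[-1])=0$ for $n\ge2$. The generator $k[-1]\to k^{S^1}$ therefore induces $\Sym(k[-1])\simeq k^{S^1}$, and that definition reads $\uMap(B\Ga,\cX)$. We shall compare all three mapping stacks at once.

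\subsection{Affinisation}

\begin{proposition}\label{prop:affine}
There are pointed maps $S^1\to B\Ga\leftarrow\Se$ such that the induced maps over $\cX$,
\begin{equation}\label{eq:span}
\cL\cX\longleftarrow\uMap(B\Ga,\cX)\longrightarrow\sT\cX[-1],
\end{equation}
are equivalences whenever $\cX$ is affine.
\end{proposition}

\begin{proof}
For a pointed prestack $K=\colim\Spec C_\alpha$ and a connective algebra $A$, put $\Gamma(K,A)=\lim(A\otimes C_\alpha)$ in $\DAlg(\bC)$. For every algebra $B$,
\begin{equation}\label{eq:gamma}
\uMap(K,\Spec B)(A)=\Map(B,\Gamma(K,A)).
\end{equation}
The base point splits $\Gamma(K,A)$ as $A\oplus\widetilde\Gamma(K,A)$. A pointed map $K\to B\Ga$ is the same as a class $c\colon k[-1]\to\widetilde\Gamma(K,k)$. Call $c$ a \textit{generator} if it induces an equivalence $A[-1]\simeq\widetilde\Gamma(K,A)$ for every $A$. Both $S^1$ and $\Se$ have evident generators, since
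\[\widetilde\Gamma(S^1,A)=\Omega A,\qquad\widetilde\Gamma(\Se,A)=\Omega^2(A[1]).\]
These define our two maps.

The class of the identity of $B\Ga$ is also a generator. Indeed, being connected, $B\Ga$ is the realisation of the bar construction $\Ga^\bullet$, so
\[\Gamma(B\Ga,A)=\Tot\bigl(A\otimes_\Q\Q[x]^{\otimes\bullet}\bigr).\]
In characteristic zero the coalgebra $\Q[x]$ is the graded dual of a polynomial ring $\Q[\partial]$. Thus $\Q[x]^{\otimes\bullet}$ is the graded dual of the bar complex computing $\operatorname{Tor}^{\Q[\partial]}(\Q,\Q)$. Its cohomology therefore has basis $1$ in degree $0$ and $x$ in degree $1$, and $x$ is the class of the identity. A cosimplicial vector space is homotopy equivalent to its cohomology, by the Dold-Kan correspondence. This equivalence survives tensoring with $A$ and totalising, which proves the claim.

For $K=S^1$ or $\Se$, the $A$-algebra map $\Gamma(B\Ga,A)\to\Gamma(K,A)$ takes a generator to a generator, so it is an equivalence. Now apply \eqref{eq:gamma}.
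\end{proof}

\section{Geometric HKR}\label{sec:geomHKR}

\subsection{Relative schemes}

A \textit{weak relative DAG context} \cite[Section 7.2]{KKM} provides, among other things, the following data. We use nothing else.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item A full subcategory $\bA\subset\Aff$, with a Grothendieck topology for which its objects are stacks.
\item A class $\bP$ of maps in $\bA$, closed under composition. The pullback in $\Aff$ of a $\bP$-map along any map of $\bA$ is again a $\bP$-map in $\bA$. Each $\bP$-map $\Spec B'\to\Spec B$ is formally \'etale, that is, $B'\otimes_B\sL_B\simeq\sL_{B'}$.
\item If $\Spec A$ lies in $\bA$, then so does $\Spec(A\oplus A[1])$.
\end{enumerate}
By (G3) and \eqref{eq:fibre}, the restrictions of $\cL\cX$ and $\sT\cX[-1]$ to $\bA$ depend only on the restriction of $\cX$. They are the internal homs out of $S^1$ and $\Se|_\bA$ in presheaves on $\bA$. So they are defined for each stack on $\bA$, and are again stacks.

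We recall from \cite[Sections 6.1 and 6.2]{HTT} that stackification is left exact, that colimits of stacks commute with pullback, and that pullback along an effective epimorphism detects equivalences. All of this holds equally for hyperdescent.

\begin{definition}\label{def:scheme}
A \textit{scheme} is a stack $\cX$ on $\bA$ with monomorphisms $U_i\to\cX$ from affines, called \textit{charts}, which cover $\cX$ in the topology of $\bA$. We consider two kinds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The $U_i$ are arbitrary affines. The stack $\cX$ is given as the restriction of a prestack on $\Aff$, and the charts are monomorphisms there. Morphisms of schemes are morphisms of these prestacks.
\item The $U_i$ lie in $\bA$. For each $S\to\cX$ with $S\in\bA$, the stack $U_i\times_\cX S$ is covered by objects $W_j\in\bA$ for which $W_j\to S$ lies in $\bP$. Morphisms of schemes are morphisms of stacks on $\bA$.
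\end{enumerate}
\end{definition}

Kind (a) is the setting in which the mapping prestacks of \cite{KKM} are defined. Kind (b) includes the category $\mathbf{Sch}(\bA,\tau|_\bA,\bP|_\bA)$ of that paper, since the condition on the $W_j$ is part of the definition of an $n$-atlas. We do not need $\cX$ to be $n$-geometric.

\subsection{HKR for schemes with arbitrary charts}

\begin{theorem}\label{thm:a}
For a scheme $\cX$ of kind \textup{(a)}, both maps in \eqref{eq:span} induce equivalences of the associated stacks on $\bA$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:connected}, the pullback of \eqref{eq:span} along a chart $U_i\to\cX$ is the same diagram for $U_i$. This consists of equivalences by Proposition \ref{prop:affine}. Restriction to $\bA$ and stackification preserve pullbacks, and the charts cover $\cX$.
\end{proof}

The maps \eqref{eq:span} are natural in $\cX$, so this proves Theorem \ref{thm:B} for kind (a). When $\bA=\Aff$ there is nothing more to do.

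\subsection{HKR for schemes with charts in $\bA$}

A stack on $\bA$ cannot in general be evaluated on $\Ga\times\Spec A$. For kind (b) we therefore replace the middle term of \eqref{eq:span} by a left Kan extension. For a presheaf $Y$ on $\bA$, with stackification $aY$, put
\[HY=\colim_{S\to Y,\ S\in\bA}\sT S[-1],\]
with the colimit taken in stacks. The functor $H$ preserves colimits, and there is a natural map $HY\to aY$. Proposition \ref{prop:affine} identifies $\sT S[-1]$ with $\cL S$, over $S$ and naturally in $S$. So for each stack $\cX$ we obtain natural maps over $\cX$,
\begin{equation}\label{eq:span2}
\cL\cX\longleftarrow H\cX\longrightarrow\sT\cX[-1],
\end{equation}
which are equivalences when $\cX\in\bA$.

\begin{lemma}\label{lem:H}
If $U\to\cX$ is a chart of a scheme of kind \textup{(b)}, then $HU\simeq H\cX\times_\cX U$.
\end{lemma}

\begin{proof}
Call a map of presheaves $V\to Y$ \textit{cartesian} if $HV\to HY\times_{aY}aV$ is an equivalence. We make two observations.
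\begin{enumerate}
\item \textit{If $V\times_YS\to S$ is cartesian for all $S\to Y$ with $S\in\bA$, then $V\to Y$ is cartesian.} Indeed, take the colimit over $S$ of the equivalences $H(V\times_YS)\simeq HS\times_{aY}aV$.
\item \textit{A sieve on $S\in\bA$ generated by $\bP$-maps $W_j\to S$ is cartesian over $S$.} Each $\bP$-map is cartesian, by \eqref{eq:affine} and (G2). Cartesian objects over $S$ are closed under colimits. The sieve is the realisation of the \v Cech nerve of $\coprod W_j\to S$, whose terms are coproducts of $\bP$-maps to $S$.
\end{enumerate}
By (1), it suffices to show that $V=U\times_\cX S\to S$ is cartesian for each $S\to\cX$. Let $V'\subset V\subset S$ be the sieve generated by the $W_j$ of Definition \ref{def:scheme}(b), so that $aV'=V$. The pullback of $V'\to V$ along any $S'\to V$ with $S'\in\bA$ is the sieve generated by the $W_j\times_SS'$. So $V'\to V$ is cartesian by (1) and (2), which means that $HV'\simeq HV$. By (2) we also have $HV'\simeq HS\times_SV$, as required.
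\end{proof}

\begin{theorem}\label{thm:b}
For a scheme $\cX$ of kind \textup{(b)}, both maps in \eqref{eq:span2} are equivalences.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:connected} and \ref{lem:H}, the pullback of \eqref{eq:span2} along a chart $U_i\to\cX$ is the same diagram for $U_i\in\bA$. This consists of equivalences, and the charts cover $\cX$.
\end{proof}

This completes the proof of Theorem \ref{thm:B}.

\begin{example}
If $\bC$ is the derived $\infty$-category of a $\Q$-algebra and $\bA=\Aff$, Theorem \ref{thm:a} gives the equivalence of Ben-Zvi and Nadler for all derived schemes. If $R$ is a Banach field of characteristic zero, the context $\Ch(\IB)$ of Proposition \ref{prop:context} is rational. Theorem \ref{thm:b} then applies to derived analytic schemes modelled on any class of bornological algebras satisfying (G1)--(G3).
\end{example}

\section{Further remarks}\label{sec:remarks}

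We close with two comments on the definition of a scheme. Neither is used above.

\subsection{The diagonal}

The definition of an $n$-scheme in \cite[Section 6.2]{KKM} has a second clause, which is misprinted and which we have not imposed. If it is read as saying that the diagonal of $\cX$ is a monomorphism, then $\cX$ is set-valued on $\bA$. In that case $\cL\cX\simeq\cX\simeq\sT\cX[-1]$, whatever the charts are.

\subsection{Charts outside $\bA$}

One might try to merge the two kinds of scheme, by allowing charts outside $\bA$ together with all morphisms of stacks on $\bA$. If $\bA$ is closed under products with $\Ga$ this is harmless, as the proof of Theorem \ref{thm:a} can be carried out on $\bA$. In general, however, no natural equivalence exists on the resulting category.

\begin{example}
Let $R_0=\Q[t^{1/2^\infty}]$. The ideal generated by the $t^{1/2^n}$ is flat and idempotent, so $\Q\otimes^{\mathbb L}_{R_0}\Q\simeq\Q$. Form the graded ring $R=R_0\oplus(R_0[t^{-1}]/R_0)$, with the second summand in weight $1$. Let $\bC$ be the context of complexes of graded $R$-modules. The algebra
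\[E=R\otimes^{\mathbb L}_{R_0}\Q\simeq\Q\oplus\Q[1](1)\]
satisfies $E\otimes_RE\simeq E$, and hence $\sL_E=0$. Since $E$ is idempotent with weight $0$ part $\Q$, the functor $\Lambda\mapsto E\otimes_\Q\Lambda$ on connective $\Q$-algebras is fully faithful.

Let $\bA$ consist of the $\Spec(E\otimes_\Q\Lambda)$ with $\pi_0\Lambda=\Q$. Take the trivial topology, and let $\bP$ be the equivalences. Then (G1)--(G3) hold. With the modules $E\otimes_\Q M$, for $M$ a $\Lambda$-module, as its good system of modules, this is a weak relative DAG context in the full sense of \cite{KKM}.

Let $U$ be the spectrum of the free algebra on a generator of degree $0$ and weight $1$. Then $U(E\otimes_\Q\Lambda)=\Omega^\infty(\Lambda[1])$. The natural map $\Lambda\to\pi_0\Lambda=\Q\to\Lambda$ gives an endomorphism $\varphi$ of $U|_\bA$. It is the identity on $U(E)$, and so on $\cL U(E)$. By \eqref{eq:fibre}, the fibre of $\sT U[-1](E)\to U(E)$ is $\Omega^2\Omega^\infty(\Q[2])=\Q$, and $\varphi$ acts on it by zero. So no equivalence $\cL U\simeq\sT U[-1]$ on $\bA$ commutes with $\varphi$.
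\end{example}

\end{document}
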